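# Eliminating Unstratified Definitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The logic 𝒢 combines generic quantification and nominal abstraction with inductive and co-inductive definitions, which must be stratified. Stratification excludes logical relations, and the extensions proposed to admit them have been justified by consistency proofs. We prove a conservativity theorem. We extend 𝒢 with well-founded recursion through implications and with definitions that quantify impredicatively over predicates. In this extension an arbitrary recursive clause can be used on its domain of definedness, which covers logical relations for dependent types. Every theorem of the extension that is stated in the original language has a proof in 𝒢 from a stratified definition. The one proviso is that co-induction on a predicate of the original language must use co-invariants from that language. The eliminated predicates need not be definable in 𝒢. The result holds for formulas of any complexity and over any intuitionistic first-order theory of strictly positive inductive definitions. We also determine the arithmetical strength of 𝒢 with pattern unification.

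*Keywords:* stratification, logical relations, nominal abstraction, inductive definitions, conservativity

## 1. Introduction

A rule-based description of a programming language can be turned into a definition of predicates, and its metatheory can then be developed by case analysis, induction and co-induction. The logic 𝒢 of Gacek, Miller and Nadathur [1], which underlies the Abella prover [2], supports this method for syntax with binders. Its quantifiers range over terms only, and its definitions must be *stratified*: no predicate may depend on itself through the antecedent of an implication. Three common kinds of definition are therefore unavailable.

*(1) Logical relations.* Reducibility at the type A → B refers negatively to reducibility at A. Already in [1], Tait's normalization argument is reported for a logic similar to 𝒢 and not for 𝒢 itself. With dependent types, the recursion does not even follow the size of the type.

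*(2) Positive definitions.* A predicate that occurs in its own body under two antecedents has least and greatest fixed points, but its clause is not stratified.

*(3) Quantification over predicates.* Contextual equivalence, for example, is naturally defined as the union of all adequate congruences.

The first omission has prompted a series of larger logics, each with its own consistency proof [3, 4, 5, 6]. The most recent of them treats ∇ and induction, but neither nominal abstraction nor co-induction. These results leave a basic question open. The statement of a normalization theorem does not mention the logical relation that proves it. Is every such statement already a theorem of 𝒢?

We show that all three kinds of definition can be eliminated. A proof that uses them can be transformed effectively into a proof in 𝒢 of the same sequent, at the cost of some auxiliary stratified inductive definitions (Theorem 18). The sequent may have any logical form, and inductions in the given proof may use invariants that mention the new predicates. The transformation cannot simply replace these predicates by formulas of 𝒢, because in general no suitable formulas exist (Theorem 22).

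Instead, we define a cut-free sequent calculus inside 𝒢 and interpret the given proof in a Heyting algebra built from it. This technique descends from Buchholz's Ω-rule [7, 8, 9, 10]. The obstacle to using it here is that such an interpretation changes the meaning of implication and universal quantification, and hence of predicates like strong normalizability. We remove the obstacle with a rule that lets an internal derivation assume the *truth* of any old formula that it has derived. Old formulas then keep their meaning, and old induction principles remain valid for new invariants.

We do not obtain the corresponding fact for co-induction. A co-inductive predicate on which the statement depends must be used with co-invariants from the old language. Co-inductive predicates that only serve the proof can be introduced in the extension and used freely.

Section 2 presents 𝒢 and its extension, and Section 3 translates both into first-order theories. Section 4 develops the internal calculus, which Section 5 uses to prove the elimination theorem. Section 6 derives rules for arbitrary recursive clauses and for ground stratified definitions. Section 7 gives examples and marks the limits of the theorem, and Section 8 discusses related work.

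## 2. A Logic with Unstratified Definitions

### 2.1. The logic 𝒢

We recall what is needed from [1]. Terms are simply typed λ-terms modulo λ-conversion. Letters such as x and t also stand for tuples. Certain types have infinitely many *nominal constants*, and ∇ may be used at these types. An expression is *pure* if it contains no nominal constants.

Formulas are built from atoms p t and nominal abstractions s ⊵ t by the intuitionistic connectives and the quantifiers ∀, ∃ and ∇. The abstraction s ⊵ t *holds* if s converts to λc.t for some tuple c of distinct nominal constants. Equality is the case in which c is empty.

Sequents have the form Σ : Γ ⊢ C, where Σ lists the eigenvariables. The rules are those of the intuitionistic sequent calculus with cut, changed as follows.

- The rule *id* identifies formulas that differ by a permutation of nominal constants.
- The rules ∇L and ∇R replace ∇x.B by B[a/x], for a nominal constant a not in B.
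- The rules ∀R and ∃L replace the bound variable by h c. Here h is a new eigenvariable and c lists the nominal constants of the quantified formula.
- The rule ⊵R proves s ⊵ t when it holds.
- The rule ⊵L derives Σ : Γ, s ⊵ t ⊢ C from the sequents Σθ : Γ{θ} ⊢ C{θ}, where θ ranges over a complete set of solutions of s ⊵ t. To form A{θ}, one renames the nominal constants of A apart from those of θ and then substitutes.

All proofs in this paper are finite, so each complete set is finite. We assume that it stays complete when types and constants are added to the signature. A *pattern proof* applies ⊵L only to higher-order patterns and uses the set computed by pattern unification. Such sets satisfy both assumptions.

A definition consists of clauses p x ≜ B with pure bodies, at most one for each predicate. Clauses may be marked inductive (≜μ) or co-inductive (≜ν). The definition is *stratified* if its clauses can be ordered so that each body mentions no later predicate and mentions its own predicate only *strictly positively*, that is, outside all antecedents. This is equivalent to the conditions on levels in [1].

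The rules *def*L and *def*R unfold a clause. For an inductive clause, the rule IL derives Γ, p t ⊢ C from B[S/p] ⊢ S x and Γ, S t ⊢ C. The rule CIR for co-inductive clauses is dual. In both rules S is closed and pure. Nevertheless the *induction schema*

  (∀x. B[S/p] ⊃ S x) ⊃ ∀x. p x ⊃ S x

is provable when S has parameters z. If H is its antecedent, one uses the invariant λx.∀z. H ⊃ S x and the monotonicity of B. The co-induction schema is obtained dually.

### 2.2. The extension

Fix a stratified definition 𝒟. A formula over its signature is a *base formula*. We add two forms of clause.

**Definition 1.** Let u ≺ x be a pure formula whose free variables are among u and x. Put

  acc x ≜μ ∀u. u ≺ x ⊃ acc u,

and write u ≼ x for the preorder ∀v. v ≺ u ⊃ v ≺ x. A *recursive clause* has the form

  r x ≜ acc x ∧ B,

where every occurrence of r in B belongs to a *guarded atom*. A guarded atom is either t ≺ x ∧ r t, which may occur anywhere, or t ≼ x ∧ r t, which may occur only strictly positively. The second kind is called *weak*. The rules for r are *def*L and *def*R.

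**Definition 2.** A *quantifier clause* has the form p x ≜ ∀X.B or p x ≜ ∃X.B. Here X is a tuple of predicate variables, and B contains neither p nor any predicate quantifier. Writing B(S,t) for an instance of B, the rules are these.

- For ∀, infer Γ, p t ⊢ C from Γ, B(S,t) ⊢ C, and infer Γ ⊢ p t from Γ ⊢ B(Y,t).
- For ∃, infer Γ ⊢ p t from Γ ⊢ B(S,t), and infer Γ, p t ⊢ C from Γ, B(Y,t) ⊢ C.

The Y are *predicate parameters* that do not occur in the conclusion. The S are arbitrary closed pure abstractions. They may mention parameters, p itself, and predicates defined after p.

**Definition 3.** An *extension* ℰ of 𝒟 is a list of pure clauses for new predicates. It begins with any number of strictly positive inductive clauses and recursive clauses, and it ends with any number of quantifier clauses. Apart from the recursive occurrences and the variables X described above, a clause mentions only base predicates and predicates defined earlier.

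The logic 𝒢(𝒟,ℰ) has the rules of 𝒢 and the rules for ℰ. Invariants in IL may use the whole language. Co-invariants in CIR must be base formulas.

Quantifier clauses supply positive definitions, including co-inductive ones with unrestricted co-invariants.

**Lemma 4.** *If p occurs only positively in B, then the rules for p x ≜μ B, and those for p x ≜ν B, are derivable from a quantifier clause.*

*Proof.* Let H(X) be ∀x. B[X/p] ⊃ X x, and define p x ≜ ∀X. H(X) ⊃ X x. The left rule gives IL. It also shows that H(Y) implies p ⊆ Y. By monotonicity, H(Y) and B then imply Y x, so the right rule gives *def*R. The rule *def*L follows from IL with the invariant λx.B. The co-inductive case is dual, with the clause p x ≜ ∃X. (∀x. X x ⊃ B[X/p]) ∧ X x. ∎

## 3. A First-Order Reading of Generic Judgments

The scope of a nominal constant in 𝒢 is a single formula. This is awkward for a model construction, so we first remove nominal constants and ∇.

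### 3.1. Inductive theories

We use many-sorted intuitionistic first-order logic with equality. Sequents carry their variables, so sorts may be empty.

**Definition 5.** An *inductive theory* T consists of a set of axioms and finitely many strictly positive inductive clauses p x ≜μ B. Each clause contributes the axiom ∀x. p x ≡ B and the induction schema. The schema extends to any larger language in which T is used.

An *auxiliary extension* of T adds finitely many of the following:

- new sorts;
- constructors with values in the new sorts, together with axioms of injectivity and disjointness;
- strictly positive inductive clauses for new predicates, each mentioning no later one.

Extensions T + ℰ are formed as in Definition 3. A recursive clause contributes its fixed-point equivalence as an axiom. In the rules for quantifier clauses we now allow S to have free variables. Lemma 4 holds in this setting with the same proof.

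### 3.2. Freshness and swapping

Fix a proof in 𝒢(𝒟,ℰ). With the help of tupling constructors into a new type, put

  y # x  :=  (λa. ⟨a, x⟩) ⊵ ⟨y, x⟩,

  x ∼ x′  :=  ⋁τ ∃h. (λa:τ. λb:τ. ⟨h a b, h b a⟩) ⊵ ⟨x, x′⟩.

Here τ ranges over the types at which ∇ or a nominal constant occurs in the proof or the clauses. The first formula says that the y are distinct nominal constants absent from x. The second says that x′ results from x by one swap. Let ≈ be the reflexive and transitive closure of ∼, defined inductively. Only finitely many of these symbols will be used, and we count them as part of 𝒟.

**Lemma 6.** *Let t be a tuple of pure terms and φ a pure base formula, both with free variables among x. The following have pattern proofs in 𝒢.*

*(a) ∃y. y # x, and y # x ⊃ y # t, and (y,y′) # x ≡ (y # x ∧ y′ # (x,y)). The order of the y is immaterial.*

*(b) y # x ⊃ ∀z ∃h. z = h y ∧ y # (x,h).*

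*(c) y # x ∧ y′ # x ⊃ (x,y) ≈ (x,y′).*

*(d) The relation ≈ is an equivalence. Moreover x ≈ x′ implies t(x) ≈ t(x′), and ∀z ∃z′. (x,z) ≈ (x′,z′), and φ(x) ⊃ φ(x′).*

*Proof.* Applying ⊵L to y # x replaces y by distinct nominal constants c, leaves x alone, and replaces every other variable z by z′ c. Parts (a) and (b) then follow by ∃R and ⊵R, with h = z′ in (b).

In (c), a second use of ⊵L produces finitely many cases. In each of them y′ is a tuple d of distinct nominal constants absent from x. A product of swaps among c and d carries c to d.

For (d), induction on ≈ reduces each claim to one step x ∼ x′. Here ⊵L replaces x by h a b, x′ by h b a, and z by k a b. Take z′ = k b a. The claim about φ is an instance of *id*, and the others follow by ⊵R. ∎

### 3.3. The translation

For a pure formula A, define a ∇-free formula A°. The translation fixes base atoms and nominal abstractions, and it commutes with the connectives, ∀ and ∃. The remaining cases are

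  (∇y.A)° = ∃y. y # x ∧ A°,  where x lists the free variables of ∇y.A;

  (p t)° = ∃u. t ≈ u ∧ p u,  where p is a new predicate, a parameter or a predicate variable.

Let T(𝒟) be the following inductive theory. Its terms are the pure terms, and nominal abstractions count as atoms. Its axioms are the pure, ∇-free base sentences provable in 𝒢 from 𝒟. Its inductive clauses are the translations of those of 𝒟.

**Lemma 7.** *Let A be pure. Parts (a)–(c) are provable from T(𝒟), with no assumptions about the new predicates.*

*(a) x ≈ x′ ⊃ (A°(x) ≡ A°(x′)), if x includes the free variables of A.*

*(b) y # x ⊃ ((∇y.A)° ≡ A°), if x and y include the free variables of A.*

*(c) Up to equivalence, the translation commutes with substituting pure terms for variables and closed pure abstractions for predicates.*

*(d) If A is a base formula, then 𝒢 proves A ≡ A°.*

*Proof.* Part (a) is an induction on A° that uses Lemma 6(d) at atoms and quantifiers.

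For (b), Lemma 6(a) reduces the claim to a single variable y and shows that y is a witness for (∇y.A)° when A° holds. Conversely, any witness can be exchanged for y by Lemma 6(c) and part (a).

Part (c) is an induction on A. At ∇, choose a name that is fresh for all the variables involved and use (b). When S replaces a new predicate, use the equivalence of ∃u. t ≈ u ∧ S° u with S° t, which follows from (a).

Part (d) is an induction as well. The equivalence of ∇y.A with ∃y. y # x ∧ A is proved by ∇L, ∃R and ⊵R in one direction, and by ⊵L and ∇R in the other. ∎

We next form a first-order extension ℰ°. In inductive and quantifier clauses we replace B by B°. For a recursive clause, let w ≺′ x be ∃v. w ≈ v ∧ (v ≺ x)°. By Lemmas 6(d) and 7(a), this relation is invariant under ≈ in each argument separately. Three facts follow.

- Its accessibility predicate acc′ is invariant under ≈. An induction in each direction then gives acc′ x ≡ (acc x)°.
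- If t ≈ u and (t ≺ x)°, then u ≺′ x.
- If t ≈ u and (t ≼ x)°, then u ≼′ x.

So each atom r u in B° can be given a guard u ≺′ x or u ≼′ x without changing the meaning of B°. This yields a recursive clause over ≺′ whose body is equivalent to (acc x ∧ B)°.

Finally, for any formula A with nominal constants c, regard the c as variables and put [A] = (∇c.A)°.

**Theorem 8.** *If Σ : Γ ⊢ C is provable in 𝒢(𝒟,ℰ), then T(𝒟) + ℰ° proves Σ : [Γ] ⊢ [C]. If Γ and C are base formulas and an auxiliary extension of T(𝒟) proves Σ : [Γ] ⊢ [C], then 𝒢 proves Σ : Γ ⊢ C from 𝒟 and the auxiliary clauses.*

*Proof.* Suppose that c includes the nominal constants of A and that Σ includes its variables. Lemma 7(b) gives

  c # Σ ⊃ ([A] ≡ A°),  (1)

and such c exist by Lemma 6(a). We prove the first claim by induction on the proof.

*Core rules.* For cut, contraction, the propositional rules, ∀L and ∃R, choose c covering the whole inference. By (1) and Lemma 7(c), it becomes an ordinary first-order inference. By (1) again, [A] is unchanged up to equivalence when nominal constants are permuted, and [∇x.B] is equivalent to [B[a/x]] for a not in B. This handles *id* and the ∇ rules.

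For ∀R and ∃L, let c be the nominal constants of B and choose c # Σ. By Lemma 6(b), any z equals h c for some h with c # (Σ,h). Then B°[z/x] is equivalent to [B[h c/x]], so the premise applies.

*Nominal abstraction.* If s ⊵ t holds, then the universal closure of [s ⊵ t] is an axiom by Lemma 7(d). Consider ⊵L with solutions θ₁, …, θₘ. Let dⱼ list the nominal constants of θⱼ, and let Σⱼ be Σθⱼ, renamed apart from Σ. The sentence

  ∀Σ. [s ⊵ t] ⊃ ⋁ⱼ ∃Σⱼ dⱼ. dⱼ # Σⱼ ∧ Σ = θⱼ(Σ)

is an axiom. Indeed, in 𝒢 we recover s ⊵ t from [s ⊵ t] and apply the same instance of ⊵L. In the j-th premise we take Σⱼ and dⱼ themselves as witnesses.

Now argue in the j-th case of this disjunction. Let A be C or a member of Γ, with its nominal constants c renamed apart from dⱼ. Choose c so that (dⱼ,c) # Σⱼ. Then c # Σ, and (1) gives

  [A] ≡ A° ≡ (A{θⱼ})° ≡ [A{θⱼ}].

Hence the j-th premise applies.

*Definitions.* The unfolding equivalences for base predicates translate to axioms. So do the instances of the co-induction schema at base co-invariants. If a new inductive or recursive predicate p has the body B, then Lemma 7(a) gives

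  (p x)° ≡ (∃u. x ≈ u ∧ B°(u)) ≡ B°(x).

An instance of IL with invariant S becomes the induction schema at S°, by Lemma 7(a) and (c). The same two facts turn each rule for a quantifier clause into its first-order counterpart.

For the second claim, first-order logic is contained in 𝒢. The axioms for equality and for constructors follow by ⊵L. The induction schemas follow from Section 2.1 and Lemma 7(d). So 𝒢 proves [Γ] ⊢ [C], and Lemma 7(d) with the ∇ rules gives Γ ⊢ C. ∎

## 4. Internalizing a Sequent Calculus

Fix an inductive theory T and one clause over T. It is either a quantifier clause p x ≜ QX.B or a recursive clause r x ≜ acc x ∧ B. A subformula of B is *proper* if it contains X or r.

Fix also a finite set Θ of formulas of T that is closed under subformulas. We require Θ to contain the fixed-point axioms of the inductive clauses of T and all subformulas of B that are not proper.

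We define an auxiliary extension T′ of T. The lemmas of this section are proved *in* T′. A set means a formula with a distinguished variable, and it may belong to any language extending that of T′. Statements about all sets are schemas, and inductions on formulas take place outside the theory.

### 4.1. Codes and derivations

Add sorts for numbers, codes and lists. Add inductive definitions of the numerals, their order, and list membership. The constructors for codes are as follows.

- Each φ in Θ has a constructor whose arguments are the free variables of φ. We write the resulting term as ⌜φ⌝.
- Each non-atomic proper subformula F has a constructor whose arguments are an *index* i, the *head arguments* x, and the other free variables of F. We write ⌜F⌝ᵢ.
- Each predicate variable X has a constructor whose arguments are an index and the arguments of X. We write ⌜X t⌝ᵢ, and we treat r in the same way.

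For φ in Θ, the notation ⌜φ⌝ᵢ means ⌜φ⌝. In the recursive case the index is always 0 and we omit it.

A *goal* is a value of one of these constructors whose index, if it has one, is a numeral. A *context* is a list of goals whose indices are bounded by a numeral. From now on c and k range over goals, γ and δ over contexts, and i and j over numerals. For any γ and k there is a *fresh* index, one that they do not use.

The predicate γ ▸ k is defined inductively. Its first rules are the following, where the coded formulas belong to Θ.

- (*id*) If c ∈ γ, then γ ▸ c.
- (*true*) If φ, then γ ▸ ⌜φ⌝.
- (*use*) If γ ▸ ⌜φ⌝ and φ ⊃ (γ ▸ k), then γ ▸ k.
- (*all*) If ∀y. γ ▸ ⌜ψ⌝, then γ ▸ ⌜∀y.ψ⌝.
- (*imp*) If ψ ⊃ (γ ▸ ⌜χ⌝), then γ ▸ ⌜ψ ⊃ χ⌝.

The other rules treat proper formulas. In the table we omit the corners and the common index. The formulas φ and acc x in the last two rows are not coded. Those rows are present only in the recursive case, and guarded atoms do not use the first row.

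| c | γ ▸ c follows from | if c ∈ γ, then γ ▸ k follows from |
|---|---|---|
| F ∧ G | γ ▸ F and γ ▸ G | F,γ ▸ k or G,γ ▸ k |
| F ∨ G | γ ▸ F or γ ▸ G | F,γ ▸ k and G,γ ▸ k |
| F ⊃ G | F,γ ▸ G | γ ▸ F and G,γ ▸ k |
| ∀y.F | ∀y. γ ▸ F | ∃y. F,γ ▸ k |
| ∃y.F | ∃y. γ ▸ F | ∀y. F,γ ▸ k |
| guarded atom φ ∧ r t | φ and γ ▸ r t | φ ⊃ (r t,γ ▸ k) |
| r x | acc x and γ ▸ B | acc x ⊃ (B,γ ▸ k) |

There are finitely many rules, and ▸ occurs strictly positively in their premises. They therefore form one inductive clause, and this completes T′.

The *left rules* are (*use*) and those in the last column. Their premises with goal k are *major*, and the others are *minor*. Induction on derivations gives weakening: γ ▸ k and γ ⊆ δ imply δ ▸ k.

### 4.2. Closed sets of contexts

A set of contexts is *persistent* if it is upward closed under ⊆. Let ↑U be the upward closure of U, and put

  |k| = {γ : γ ▸ k},

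  U → V = {γ : ∀δ ⊇ γ. δ ∈ U ⊃ δ ∈ V},

  cl U = ⋂ₖ ((↑U → |k|) → |k|).

Call U *closed* if cl U = U. The persistent sets form a Heyting algebra. On it, cl is an intersection of relative double negations, so it is a closure operator that preserves binary intersections. Each |k| is closed, intersections of closed sets are closed, and U → V is closed when U is persistent and V is closed.

The closed sets thus form a Heyting algebra. Meets are intersections, joins are closures of unions, and implication is →. This includes meets and joins indexed by a variable.

For a formula φ, let e(φ) = cl {γ : φ}. If U is persistent and V is closed, then U → V is closed, and so

  e(φ) ∩ U ⊆ V  if and only if  φ ⊃ (U ⊆ V).  (2)

Interpret each atom φ of T by e(φ). Once closed sets are assigned to the remaining atoms, the operations of the algebra give every formula F a value ⟦F⟧. Intuitionistic logic is sound for this interpretation. The laws of equality are sound by (2).

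**Lemma 9.** *Let V be closed, and consider a left rule that applies at γ and whose minor premises hold. If the contexts of its major premises lie in V, then γ ∈ V.*

*Proof.* Let δ ⊇ γ with δ ∈ V → |k|, and apply the same rule at δ with goal k. The minor premises hold by weakening. The contexts of the major premises extend δ and lie in V by persistence, so they derive k. Thus δ ▸ k, which shows that γ ∈ cl V. ∎

### 4.3. Formulas of the original theory

The next two lemmas show that the interpretation does not disturb T.

**Lemma 10.** *For φ in Θ we have ⟦φ⟧ = e(φ) = |⌜φ⌝|. If this set contains the empty context, then φ holds.*

*Proof.* The rule (*true*) gives e(φ) ⊆ |⌜φ⌝|. Lemma 9 for (*use*) gives the converse.

We prove ⟦φ⟧ = e(φ) by induction on φ. By (2), the map e commutes with ⊤, ⊥, ∧, ∨ and ∃. It also satisfies

  e(∀y.ψ) ⊆ ⋂_y e(ψ)  and  e(ψ ⊃ χ) ⊆ e(ψ) → e(χ).

The converse of the first inclusion is (*all*). For the converse of the second, let γ ∈ e(ψ) → e(χ). If ψ holds, then γ ∈ e(ψ) and hence γ ▸ ⌜χ⌝. So (*imp*) applies.

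The last claim is an induction on derivations with an empty context and a goal coding a member of Θ. Only (*true*), (*use*), (*all*) and (*imp*) can end such a derivation, and their premises have the same form. Each of them preserves truth. For (*use*), the induction hypothesis for the minor premise gives the formula on which the major premise depends. ∎

**Lemma 11.** *Every instance of an induction schema of T is valid in the interpretation, whatever new atoms its invariant contains.*

*Proof.* Let q x ≜μ C be a clause of T, and let γ ∈ ⟦∀x. C[S/q] ⊃ S x⟧. Put S′ x := γ ∈ ⟦S x⟧. For each subformula F of C we claim that

  F[S′/q] ⊃ γ ∈ ⟦F[S/q]⟧.

If F does not contain q, this follows from Lemma 10. The cases q t, ∧, ∨, ∀ and ∃ are immediate by induction. If F is φ ⊃ G, then φ does not contain q, so ⟦φ⟧ = e(φ). The claim then follows from (2) with U = ↑{γ}.

Taking F = C gives ∀x. C[S′/q] ⊃ S′ x. The induction schema at S′ yields q x ⊃ γ ∈ ⟦S x⟧. By (2), γ ∈ ⟦q x ⊃ S x⟧. ∎

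### 4.4. Quantifier clauses

For a family S of closed sets, let ⟦F⟧^S be the value of F when X is interpreted by S. Let ⟦F⟧ᵢ be its value when each X u, or r u, is interpreted by |⌜X u⌝ᵢ|, or |⌜r u⌝|.

**Lemma 12.** *For every subformula F of B, each context containing ⌜F⌝ᵢ lies in ⟦F⟧ᵢ, and ⟦F⟧ᵢ ⊆ |⌜F⌝ᵢ|.*

*Proof.* Use induction on F. If F is atomic or lies in Θ, then ⟦F⟧ᵢ = |⌜F⌝ᵢ| and (*id*) applies. Otherwise the first claim follows from the left rule and Lemma 9. The second follows from the right rule and the closedness of |⌜F⌝ᵢ|, together with (2) for guarded atoms.

We spell out the case F ⊃ G. Suppose its code is in γ, and let δ ⊇ γ with δ ∈ ⟦F⟧ᵢ. By the induction hypothesis, δ ▸ ⌜F⌝ᵢ and (⌜G⌝ᵢ,δ) ∈ ⟦G⟧ᵢ. Lemma 9 gives δ ∈ ⟦G⟧ᵢ.

Next let γ ∈ ⟦F⟧ᵢ → ⟦G⟧ᵢ. The context ⌜F⌝ᵢ,γ lies in ⟦F⟧ᵢ and therefore in ⟦G⟧ᵢ. So it derives ⌜G⌝ᵢ, and the right rule applies. ∎

For a quantifier clause, define a closed set P(x) by a formula of T′:

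  P(x) = ⋂ᵢ |⌜B⌝ᵢ|  if Q is ∀,

  P(x) = cl {γ : ∃i. ⌜B⌝ᵢ ∈ γ}  if Q is ∃.

**Lemma 13.** *Let S be any family of closed sets. If Q is ∀, then ⋂ᵢ ⟦B⟧ᵢ ⊆ P(x) ⊆ ⟦B⟧^S. If Q is ∃, then ⟦B⟧^S ⊆ P(x) ⊆ cl ⋃ᵢ ⟦B⟧ᵢ.*

*Proof.* The inclusions that do not mention S follow from Lemma 12. For the others, fix an index i and define closed sets

  Vⱼ(u) = {γ : (j = i ⊃ γ ∈ S(u)) ∧ (j ≠ i ⊃ γ ▸ ⌜X u⌝ⱼ)}.

Let val(⌜F⌝ⱼ) be the value of F when X is interpreted by Vⱼ. There are finitely many constructors, and they are injective and disjoint, so one formula defines val. Induction on derivations gives

  γ ▸ k ⊃ (⋂_{c∈γ} val(c) ⊆ val(k)).  (3)

Indeed, (*id*) and the rules in the table are laws of Heyting algebras. The other four rules are valid by (2) and Lemma 10.

By Lemma 12, if i is fresh for γ, then γ ∈ val(c) for all c ∈ γ. Likewise, if i is fresh for k, then val(k) ⊆ |k|. Also val(⌜B⌝ᵢ) = ⟦B⟧^S.

Suppose that Q is ∀ and γ ∈ P(x). Choose i fresh for γ. Then γ ▸ ⌜B⌝ᵢ, and (3) gives γ ∈ ⟦B⟧^S.

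Suppose that Q is ∃ and γ ∈ ⟦B⟧^S. Let δ ⊇ γ and k be such that every extension of δ containing some ⌜B⌝ᵢ derives k. We must show that δ ▸ k. Choose i fresh for δ and k. Then ⌜B⌝ᵢ,δ ▸ k and δ ∈ ⟦B⟧^S. By (3), δ ∈ val(k) ⊆ |k|. ∎

### 4.5. Recursive clauses

Call c *cuttable* if, for all γ and k, the derivations γ ▸ c and c,γ ▸ k yield γ ▸ k.

The *components* of a code are the other codes displayed in its row of the table. In the quantifier rows they are taken for all y. In the last two rows there is a component only if φ, or acc x, holds. Codes of members of Θ have no components. The component F of F ⊃ G is its *antecedent*.

**Lemma 14.** *Let K be a set of goals. Suppose that the antecedents of its members are cuttable, and that their other components are cuttable or lie in K. Then every member of K is cuttable.*

*Proof.* Say that δ *supports* γ if each c ∈ γ satisfies either c ∈ δ, or c ∈ K and δ ▸ c. This property persists when δ grows. We prove by induction on γ ▸ k that every δ supporting γ derives k. The lemma follows, since γ supports c,γ when c ∈ K and γ ▸ c.

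The case (*id*) is immediate. Every other rule can be repeated at δ by the induction hypothesis, provided that its principal code, if it is a left rule from the table, lies in δ.

There remains a left rule whose principal code satisfies c ∈ K and δ ▸ c. By a side induction on δ′ ▸ c, for δ′ ⊇ δ, we show that δ′ ▸ k.

- If the derivation ends with (*id*), then c ∈ δ′, and we repeat the original left rule at δ′.
- If it ends with a left rule, we apply the side hypothesis to the major premises and repeat that rule with goal k.
- Otherwise it ends with the right rule for c. Comparing the two entries in the row of c, we find a component d such that δ′ ▸ d and d,γ ▸ k is a premise of the original left rule.

For c = F ⊃ G, the last step needs a cut. The main hypothesis gives δ′ ▸ F, and the right rule has the premise F,δ′ ▸ G. Since F is cuttable, δ′ ▸ G.

If d ∈ K, then δ′ supports d,γ, and the main hypothesis gives δ′ ▸ k. If d is cuttable, the main hypothesis gives d,δ′ ▸ k, and we cut d. ∎

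**Lemma 15.** *If r u is interpreted by |⌜r u⌝|, then ⟦r x⟧ = ⟦acc x ∧ B⟧.*

*Proof.* Codes of members of Θ are cuttable by Lemma 14. We show by induction on acc x that ⌜r x⌝ and ⌜B⌝ are cuttable. So assume that ⌜r v⌝ is cuttable for all v ≺ x.

Let u ≼ x, and let F be a non-atomic proper subformula with no weak guarded atom. Then ⌜F⌝, with head arguments u, is cuttable. This follows by induction on F, using Lemma 14 with singletons. At a guarded atom, any component is ⌜r v⌝ with v ≺ u, and hence v ≺ x.

Now let K consist, for all u ≼ x, of ⌜r u⌝ and the codes of the non-atomic proper subformulas with head arguments u. Antecedents contain no weak guarded atoms, so they are cuttable. A component of a weak guarded atom lies in K because ≼ is transitive. Every other component lies in K or is already known to be cuttable. Lemma 14 completes the induction.

For arbitrary x, the code ⌜r x⌝ has a component only if acc x holds, and that component is then cuttable. So every ⌜r x⌝ is cuttable by Lemma 14.

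Let U = e(acc x) ∩ ⟦B⟧. Lemma 12, the right rule for r x, and (2) give U ⊆ |⌜r x⌝|. By Lemmas 9 and 12, every context containing ⌜r x⌝ lies in U.

Finally let γ ▸ ⌜r x⌝, and let δ ⊇ γ with δ ∈ U → |k|. Then ⌜r x⌝,δ ▸ k, and a cut gives δ ▸ k. Thus γ ∈ cl U = U. ∎

## 5. The Elimination Theorem

We remove one clause at a time. Later quantifier clauses survive the interpretation as quantifier clauses.

**Lemma 16.** *Let ℰ consist of a recursive or quantifier clause followed by n quantifier clauses. If T + ℰ proves a sentence A of T, then so does T′ + ℰ′, where T′ is an auxiliary extension of T and ℰ′ consists of n quantifier clauses.*

*Proof.* Apply Section 4 to the first clause. Include in Θ the sentence A and all the axioms of T used in the given proof, other than instances of the induction and equality schemas. Interpret the new atoms as follows.

- The predicate of the first clause is interpreted by P(x) or by |⌜r x⌝|.
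- A parameter or predicate variable Y is interpreted by cl {γ : Y′(γ,u)}, where Y′ is new and has an extra argument.
- For each later clause q x ≜ QX.C in turn, put q′(γ,x) ≜ QX′. γ ∈ ⟦C⟧ into ℰ′. Interpret q x by cl {γ : q′(γ,x)}.

For each sequent Γ ⊢ F of the proof, we derive ⋂⟦Γ⟧ ⊆ ⟦F⟧ in T′ + ℰ′. The logical rules are sound. The axioms of T are covered by Lemma 10, its induction schemas by Lemma 11, and a recursive first clause by Lemma 15.

Suppose the first clause is a quantifier clause. Its rule involving S is valid by Lemma 13 for the family ⟦S⟧. For its rule involving a parameter Y, take the translated proof of the premise. Substitute λγ u. γ ▸ ⌜X u⌝ᵢ for Y′ throughout, with i a new variable. This turns ⟦B(Y,t)⟧ into ⟦B⟧ᵢ and leaves the rest of the premise unchanged. The other inclusion of Lemma 13 gives the conclusion.

Consider a later clause q x ≜ ∀X.C. Instantiating X′ by ⟦S⟧ shows that {γ : q′(γ,t)} is contained in the closed set ⟦C(S,t)⟧. So is its closure, which validates the left rule. The right rule follows from the right rule for q′ with the parameter Y′.

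For q x ≜ ∃X.C, the right rule follows by instantiating X′ by ⟦S⟧. For the left rule, the translated premise and the left rule for q′ place {γ : q′(γ,t)} inside the closed set ⋂⟦Γ⟧ → ⟦F⟧. We again pass to the closure.

At the root we find that ⟦A⟧ contains every context. Lemma 10 gives A. ∎

**Theorem 17.** *Let T be an inductive theory and ℰ an extension. Every sentence of T provable in T + ℰ is provable in an auxiliary extension of T.*

*Proof.* Use induction on the number of recursive clauses in ℰ. If there are none, Lemma 4 turns all clauses into quantifier clauses, and repeated use of Lemma 16 removes them.

Otherwise let ℰ₀ be the part of ℰ before the last recursive clause. Then T + ℰ₀ is itself an inductive theory, with its recursive clauses counted as axioms. By Lemmas 4 and 16, the sentence is provable in an auxiliary extension of T + ℰ₀.

That extension has the form T₁ + ℰ₁. Here T₁ adds sorts and constructors to T, and ℰ₁ is ℰ₀ followed by inductive clauses. Since ℰ₁ has fewer recursive clauses than ℰ, the induction hypothesis applies. ∎

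**Theorem 18.** *Let Σ : Γ ⊢ C be a sequent of base formulas provable in 𝒢(𝒟,ℰ). Then it is provable in 𝒢 from a stratified definition 𝒟′. This definition adds only inductive clauses to 𝒟, over a signature enlarged by new types and constructors for them. Both 𝒟′ and the new proof are computable from the given proof, and pattern proofs yield pattern proofs.*

*Proof.* Apply the first half of Theorem 8, then Theorem 17, then the second half of Theorem 8. Every step is effective, and each axiom of T(𝒟) that we used came with a proof in 𝒢. The only instances of ⊵L needed are those of the given proof and pattern instances. ∎

The proviso on CIR disappears when the statement does not depend on co-induction.

**Corollary 19.** *Let a sequent be proved, with no restriction on CIR, from a list of strictly positive clauses and quantifier clauses in which no clause mentions a later predicate. Suppose that it depends, directly or through other clauses, on no co-inductive clause and no quantifier clause. Then it is provable in 𝒢 from a stratified definition without co-inductive clauses.*

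*Proof.* Let 𝒟 consist of the clauses on which the sequent depends. Turn all the others into quantifier clauses by Lemma 4, reading unmarked clauses inductively. Then apply Theorem 18. ∎

## 6. Derived Forms of Definition

### 6.1. Arbitrary recursive clauses

Let p x ≜ B be a pure clause with no condition on the occurrences of p. We associate with it a predicate dom, which says that the recursion at x is grounded. Let Def(F) be ⊤ if p does not occur in F. Otherwise put

  Def(p t) = dom t,

  Def(F ∧ G) = Def(F ⊃ G) = Def(F) ∧ (F ⊃ Def(G)),

  Def(F ∨ G) = Def(F) ∧ Def(G),

  Def(∀y.F) = Def(∃y.F) = ∀y. Def(F),

  Def(∇y.F) = ∇y. Def(F).

The clause dom x ≜μ Def(B) is strictly positive in dom. It may mention p, so the recursive calls that matter can depend on values of p already determined.

**Theorem 20.** *There are quantifier clauses for p, dom and one further predicate from which the rules for dom x ≜μ Def(B) are derivable and*

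  ∀x. dom x ⊃ (p x ≡ B)

*is provable. These principles can therefore be eliminated from proofs of base sequents.*

*Proof.* Write F(U,V) for F with U at the positive occurrences of p and V at the negative ones. Let H(U,V) say that B(U,V) ⊆ U and V ⊆ B(V,U). Define

  p x ≜ ∀U V. H(U,V) ⊃ U x,

  p̄ x ≜ ∃U V. H(U,V) ∧ V x,

and then define dom by Lemma 4. Abbreviate F(p,p̄) by F⁻ and F(p̄,p) by F⁺.

If H(U,V), then p ⊆ U and V ⊆ p̄. By monotonicity, B⁻ ⊆ U and V ⊆ B⁺. Hence B⁻ ⊆ p and p̄ ⊆ B⁺. Monotonicity now gives H(B⁻,B⁺), so p = B⁻ and p̄ = B⁺.

These equations imply H(p̄,p), and so p ⊆ p̄. Consequently F⁻ implies F, and F implies F⁺.

Let S x be p̄ x ⊃ p x. By induction on F,

  Def(F)[S/dom] ⊃ (F⁺ ⊃ F⁻).

For an implication F ⊃ G, we assume F⁻ ⊃ G⁺ and F⁺ and must obtain G⁻. The hypothesis for F gives F⁻, hence both F and G⁺. From F we get Def(G)[S/dom], and the hypothesis for G gives G⁻. For a conjunction, F⁺ gives F⁻ and F in the same way, and then G⁺ gives G⁻. The other cases are immediate.

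Taking F = B shows that S is an invariant for dom. So dom x implies p̄ x ⊃ p x. Since B lies between p x and p̄ x, all three are then equivalent. ∎

For the paradoxical clause p ≜ p ⊃ ⊥, the clause for dom reduces to dom ≜μ dom. The domain is empty and nothing is asserted.

### 6.2. Ground stratified definitions

Consider a predicate p given by pattern-based clauses. Mutually recursive predicates can be merged into one by tagging their arguments. Say that y *calls* u if p y is an instance of the head of a clause and p u is an instance of an atom in the corresponding body. Variables bound by ∇ are instantiated here by fresh nominal constants. The call is *strict* if that atom lies inside an antecedent.

Ground stratification [3, 5, 6] provides an assignment of ordinals to closed atoms that no call increases and every strict call decreases.

Both kinds of call are expressed by base formulas built from ∃, ∧, ∨ and nominal abstraction. Define u ≺ y inductively to mean that some chain of calls from y to u contains a strict call. Then 𝒢 proves that strict calls satisfy ≺ and that all calls satisfy ≼. Ground stratification implies that the *termination sentence* ∀y. acc y is true of closed terms.

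**Corollary 21.** *Extend 𝒟 by a list of strictly positive inductive clauses and ground stratified definitions, each mentioning no later predicate. Let H be the conjunction of the termination sentences. If a base sequent Γ ⊢ C is provable, with base co-invariants in CIR, then 𝒢 proves H, Γ ⊢ C from a stratified definition.*

*Proof.* Add the clauses for ≺ and acc to 𝒟. Put each ground stratified definition into single-clause form as in [1]. Guards can be inserted at its recursive calls without changing its body up to equivalence. Given H, its unfolding rules follow from the resulting recursive clause. Now repeat the proof of Theorem 18 with H as an additional axiom of T(𝒟), and discharge H before returning to 𝒢. ∎

## 7. Examples

### 7.1. Logical relations

Let sn be the usual inductive predicate of strong normalizability. Tait's reducibility predicate has the clause

  red A M ≜ (A = i ∧ sn M) ∨ ∃B C. A = arr B C ∧ ∀N. red B N ⊃ red C (app M N).

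After simplification, its domain is given by

  dom A M ≜μ ∀B C. A = arr B C ⊃ ∀N. dom B N ∧ (red B N ⊃ dom C (app M N)).

If ty is the inductive predicate of well-formed types, then induction gives ty A ⊃ ∀M. dom A M. So red can be unfolded at all well-formed types. The usual normalization proof argues by induction on sn with an invariant that mentions red, which is the situation handled by Lemma 11. Its conclusion is a base formula, so Theorem 18 applies.

For dependent types, the corresponding clause is

  el A M ≜ (eval A i ∧ sn M) ∨ ∃B C. eval A (pi B C) ∧ ∀N. el B N ⊃ el (C N) (app M N).

This clause is not ground stratified, because every closed atom strictly calls every closed atom. Theorem 20 still applies. Its domain predicate requires C N to be a meaningful type only for those N that satisfy el B N, as in the usual inductive-recursive definition of computable types.

### 7.2. A predicate that 𝒢 cannot define

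Let q be a proposition with no defining clause, and consider

  rn 0 ≜ ⊥,  rn 1 ≜ q,  rn (n+2) ≜ rn (n+1) ∨ (rn (n+1) ⊃ rn n).

The domain of this definition contains all numerals.

**Theorem 22.** *There is no stratified definition leaving q undefined, and no abstraction S, for which 𝒢 proves all numeral instances of these equivalences with S in place of rn.*

*Proof.* We use the Rieger–Nishimura ladder [21]. Let W = {w₀, w₁, …}, where wₙ sees wₘ if m = n or m ≤ n−2. The subsets closed under seeing form a complete Heyting algebra. Put Iₙ = {w₀, …, wₙ₋₁}.

Give closed formulas values in this algebra as follows.

- The value of q is I₁, and other undefined atoms have the value ∅.
- A nominal abstraction has the value W if it holds and ∅ otherwise.
- Quantifiers range over closed terms, and ∇ is evaluated at any fresh nominal constant.
- Co-inductive clauses denote greatest fixed points, and all others denote least fixed points.

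Values are invariant under permutations. Call a sequent valid if ⋂Γ{θ} ⊆ C{θ} for every closed substitution θ. The rules of 𝒢 preserve validity. In particular, ⊵L does so because every closed solution is an instance of a member of the complete set.

The set Iₙ₊₁ → Iₙ consists of the points that do not see wₙ, so it equals Iₙ ∪ {wₙ₊₁}. By induction, S n would have the value Iₙ for every n.

Let Kₘ consist of W and the elements contained in Iₘ. It is finite and closed under arbitrary unions and intersections. If U ∈ Kₘ and V ∈ Kₘ₊₁, then U → V ∈ Kₘ₊₁. This is clear when U ⊆ V or U = W. Otherwise some wⱼ with j < m lies in U but not in V. All points wₙ with n ≥ j+2 see wⱼ, so U → V ⊆ Iₘ₊₁.

Now assign levels as in [1]. The level of an antecedent is below that of its implication, and the level of a body is at most that of its predicate. Every closed formula of level ℓ has its value in K_{ℓ+1}. This follows by induction on the order of the clauses, on their transfinite approximants, and on formulas. All the formulas S n have the same level, so they take only finitely many values. This is a contradiction. ∎

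### 7.3. Arithmetical strength

Express arithmetic in 𝒢 by inductive clauses for the natural numbers and for the graphs of primitive recursive functions. Let ID_{<ω} be classical arithmetic with finitely iterated positive inductive definitions. It has the same arithmetical theorems as Π¹₁-CA₀ [7].

**Theorem 23.** *For a Π⁰₂ sentence, the following are equivalent.*

*(a) It has a pattern proof in 𝒢 from some stratified definition.*

*(b) It has a pattern proof in some 𝒢(𝒟,ℰ).*

*(c) It is provable in ID_{<ω}.*

*Proof.* Theorem 18 shows that (b) implies (a).

For (a) implies (c), use the two-valued version of the model in Theorem 22, with closed terms coded by numbers. Least fixed points are given by positive inductive definitions, and greatest fixed points by complements of such definitions. The truth of each formula in the given proof is then expressible in ID_{<ω}. Normalization of simply typed terms and completeness of pattern unification are provable in arithmetic. So each of the finitely many inferences is provably sound.

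For (c) implies (b), let the sentence be ∀n ∃y. θ. Apply the negative translation with ∃y. θ in place of ⊥, following Friedman [19], and give each inductive predicate n as an extra argument. Positive clauses remain positive, so Lemma 4 provides the translated predicates. Their translated induction schemas follow because translated formulas are stable under the relative double negation. The translated conclusion implies ∃y. θ. ∎

The arithmetized normalization theorem for System F implies the consistency of second-order arithmetic [20]. It therefore has no pattern proof in 𝒢 or in any 𝒢(𝒟,ℰ).

The theorem also explains why Definition 2 forbids nested predicate quantifiers. With unrestricted nesting one can interpret second-order arithmetic and prove the consistency of ID_{<ω}. By Theorem 23, that sentence has no pattern proof in 𝒢.

## 8. Related Work

### 8.1. Weaker forms of stratification

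Tiu [3] introduced ground stratification and proved consistency in the presence of natural number induction. Guermond and Nadathur [5] added inductive definitions, and Guermond [6] also treats ∇. Corollary 21 reduces theorems obtained from such definitions to theorems of 𝒢 under one true hypothesis, and it allows nominal abstraction. It does not cover an inductive predicate and a ground stratified one that depend on each other.

Baelde and Nadathur [4] admit recursive definitions as rewrite rules and prove strong normalization. Their logic has nested positive fixed points, which we do not treat. We make no claim about cut-elimination for 𝒢(𝒟,ℰ).

Schürmann and Sarnat [11] carry out particular logical relations arguments in Twelf by expressing them in an auxiliary assertion logic whose proofs can be normalized. Our internal calculus plays a similar role. It is generated from an arbitrary proof, and it accommodates that proof's inductions.

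### 8.2. Inductive definitions and parameter-free comprehension

The reduction of classical theories of inductive definitions to intuitionistic, strictly positive ones is due to Buchholz, Pohlers and Sieg [7]. The lower bound in Theorem 23 transfers that result to 𝒢.

Interpreting a predicate quantifier by derivability at a fresh variable is the idea of Buchholz's Ω-rule. Altenkirch and Coquand [8], Aehlig [9] and Terui [10] developed its semantic form, and Terui treats both quantifiers. Lemma 13 adapts their argument, and Lemma 12 is the familiar lemma of phase semantics [12]. Those works compare arithmetical theorems and provably total functions, or establish cut-elimination.

Theorem 17 applies to all formulas over arbitrary axioms, including formulas with infinitely branching inductive predicates in any position. This rests on the rule (*use*) and Lemmas 10 and 11, and we know of no earlier result of that generality. Lemma 14 follows the strategy of Arai's elimination of strictly positive cuts [13].

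### 8.3. Names and partial definitions

The reading of ∇ in Section 3 uses the equivariance and freshness principles of nominal logic [14]. Translations in this direction were studied by Cheney [15], and the equivalence behind Lemma 7(d) appears in [1]. The pair of predicates in Theorem 20 is an intuitionistic form of Kripke's partial fixed point [16]. The predicate dom is modelled on the propositions of Aczel's Frege structures [17] and on the domain predicates of Bove and Capretta [18].

The remaining question is whether Theorem 18 holds without the proviso on CIR. Lemma 11 turns an invariant in the model into an actual invariant by evaluating it at one context. That step has no evident dual, because a disjunction can hold at a context at which neither disjunct does.
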